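\documentclass{lmcs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\Var}{\mathcal{X}}
\newcommand{\run}{\twoheadrightarrow}
\newcommand{\EXP}{\textsf{EXPTIME}}
\newcommand{\PSP}{\textsf{PSPACE}}
\DeclareMathOperator{\cell}{cell}
\DeclareMathOperator{\Safe}{Safe}
\DeclareMathOperator{\zero}{zero}
\DeclareMathOperator{\one}{one}

\begin{document}
\title[Bisimilarity of BPP with Communication]{Bisimilarity of Basic Parallel Processes with Communication is EXPTIME-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Removing restriction and relabelling from CCS leaves a calculus of infinite-state systems known as Basic Parallel Processes with communication. Strong bisimilarity for this calculus has been known to be decidable since 1993. If communication is removed as well, the problem is \PSP-complete. With communication, its complexity has remained open, and to our knowledge no elementary upper bound was known.

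We show that the problem is \EXP-complete. For the upper bound, we prove that the pairs of processes can be divided into exponentially many classes, on each of which bisimilarity is described by linear equations.

The lower bound already holds for parallel compositions of finite automata. It rests on the observation that a handshake, although it can never be enforced, can reveal whether two components hold the same bit without revealing that bit.
\end{abstract}

\maketitle

\noindent
In Milner's CCS~\cite{Milner}, the components of a parallel composition may act on their own, or two of them may perform complementary actions together in a handshake. The restriction operator forbids the first option and so forces components to cooperate. This makes the calculus expressive enough for strong bisimilarity to be undecidable.

Christensen, Hirshfeld and Moller~\cite{CHM93,CHM94} showed that bisimilarity becomes decidable when restriction and relabelling are left out. The resulting processes are called Basic Parallel Processes (BPP) with communication. The termination of their procedure rests on Dickson's lemma, and gives no elementary bound on its running time.

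For BPP \emph{without} communication the complexity was settled a decade later. Srba~\cite{Srba} proved that bisimilarity is \PSP-hard, and Jan\v{c}ar~\cite{Jancar} proved that it is in \PSP. Jan\v{c}ar views processes as vectors of natural numbers, and constructs a family $\mathcal F$ of linear maps into $\NN\cup\{\omega\}$ such that
\begin{equation}\label{eqn:linear}
M\sim N \iff f(M)=f(N)\text{ for all } f\in\mathcal F .
\end{equation}
With communication, no such family need exist. Fr\"oschle and Lasota~\cite{FL} gave a polynomial-time algorithm for normed processes, in which every component is able to terminate. For the full calculus we know of no bounds beyond decidability and \PSP-hardness.

One might expect communication to make little difference, since the two halves of a handshake can always be performed separately. We show that it makes the problem \EXP-complete.

For the upper bound (Section~\ref{sec.upper}) we use \emph{traps}, sets of variables whose number of occurrences cannot decrease along a run. Every process $M$ has a greatest trap $U(M)$ that is sparsely occupied, in a sense that is invariant under bisimilarity. Writing $S$ for the set of the remaining variables, we replace Equation~(\ref{eqn:linear}) by
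\begin{equation}\label{eqn:main}
M\sim N \iff U(M)=U(N)\text{ and } M\equiv_S N .
\end{equation}
Here $\equiv_S$ is a coarsening of bisimilarity under which the variables of $S$ behave as vectors over $\QQ$ (Subsection~\ref{ssec.orbits}). An exponential-time algorithm follows (Subsection~\ref{ssec.algorithm}).

For the lower bound (Section~\ref{sec.lower}) we show that two processes can play a pebble game on linear equations over the two-element field, in which the value of a bit is the \emph{difference} between its values in the two processes. We then encode alternating Turing machines in such games.

We write $a$ for a visible action, $\bar a$ for its complement, $\tau$ for the silent action and $\alpha$ for an arbitrary action. Parallel composition is written as addition of multisets, so $+$ never denotes choice.

\section{Basic Parallel Processes and Strong Bisimulation}

\begin{defi}
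A \emph{specification} consists of a finite set $\Var$ of \emph{variables} and a finite set of \emph{rules} $X\to_\alpha K$ with $X\in\Var$ and $K\in\NN^\Var$. A \emph{process} is an element of $\NN^\Var$. Processes have the following \emph{steps}:
\[
\begin{array}{ll}
X+M\to_\alpha K+M & \text{for a rule } X\to_\alpha K,\\
X+Y+M\to_\tau K+L+M & \text{for rules } X\to_a K \text{ and } Y\to_{\bar a}L .
\end{array}
\]
A step of the second form is a \emph{handshake}. A \emph{run} $M\run M'$ is a finite, possibly empty, sequence of steps.
\end{defi}

Guarded CCS definitions without restriction and relabelling can be put in this form in polynomial time, by introducing a variable for every subterm and listing its outgoing steps. We let $n=|\Var|$. For $S\subseteq\Var$, we write $\NN^S$ for the set of processes that only contain variables from $S$, and $M(S)$ for $\sum_{X\in S}M(X)$.

\begin{defi}
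A symmetric relation $R$ on processes is a \emph{bisimulation} if, for $M\mathrel{R}N$, every step $M\to_\alpha M'$ is matched by a step $N\to_\alpha N'$ with $M'\mathrel{R}N'$. \emph{Bisimilarity}, written $\sim$, is the greatest bisimulation.
\end{defi}

Bisimilarity is a congruence~\cite{Milner}: if $M\sim N$ then $M+K\sim N+K$. We use this without further mention. By replacing one copy of $A$ at a time, we obtain
\begin{equation}\label{eqn:power}
M+A\sim M+B \quad\Longrightarrow\quad M+jA\sim M+jB \text{ for all } j\in\NN .
\end{equation}

\begin{exa}\label{exa.W}
Consider the rules $X\to_a X$ and $X\to_{\bar a}X$. The process $jX$ has a $\tau$-step precisely when $j\ge2$, so $X\not\sim 2X$ while $2X\sim 4X$. A linear map into $\NN\cup\{\omega\}$ that identifies $2X$ and $4X$ also identifies $X$ and $2X$. Hence Equation~(\ref{eqn:linear}) fails in the presence of communication.
\end{exa}

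Our main result is the following.

\begin{thm}\label{thm.main}
Given a specification and two processes $M$ and $N$, deciding whether $M\sim N$ is \EXP-complete. The upper bound holds when multiplicities are written in binary. The lower bound holds when the right-hand side of every rule is a single variable.
\end{thm}

\section{Traps and the Upper Bound}\label{sec.upper}

\subsection{Small traps}

Example~\ref{exa.W} shows that the first few copies of a variable may behave differently from later ones. We begin by locating the variables for which this can still happen.

\begin{defi}
A set $U\subseteq\Var$ is a \emph{trap} if $K(U)\ge1$ for every rule $X\to_\alpha K$ with $X\in U$. A trap $U$ is \emph{small for $M$} if
\[
P\sim M+K \text{ and } K(U)=0 \quad\Longrightarrow\quad P(U)<2^{|U|}
\]
for all processes $P$ and $K$.
\end{defi}

If $U$ is a trap and $M\run M'$, then $M'(U)\ge M(U)$. We call the pointwise minimum $\cell(M):=\min(M,2^n)$ the \emph{cell} of $M$.

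\begin{lem}\label{lem.traps}
Let $U$ be a trap and $M$ a process.
\begin{enumerate}
\item If $M+A\sim N+B$ and $A(U)=B(U)=0$, then $U$ is small for $M$ precisely when it is small for $N$.
\item If $M\to_\alpha M'$ and $U$ is small for $M'$, then $U$ is small for $M$.
\item There is a greatest trap $U(M)$ that is small for $M$.
\item All processes in the cell of $M$ have the same greatest small trap, and they agree on its variables.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $U$ be small for $M$, and let $P\sim N+K$ with $K(U)=0$. Then $P+B\sim M+A+K$, so $P(U)=(P+B)(U)<2^{|U|}$. The converse is symmetric.

(2) If $P\sim M+K$ with $K(U)=0$, then $P\to_\alpha P'\sim M'+K$ for some $P'$, and $P(U)\le P'(U)<2^{|U|}$.

(3) The empty trap is small, so it suffices to show that small traps are closed under union. Let $U_1$ and $U_2$ be incomparable small traps. Their union $U$ is a trap, and if $P\sim M+K$ with $K(U)=0$, then $P(U)<2^{|U_1|}+2^{|U_2|}\le 2^{|U|}$.

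(4) Let $M(X)\ge 2^n$. A trap that contains $X$ is small for neither $M$ nor $M+X$. By~(1), any other trap is small for both or for neither. Hence $U(M+X)=U(M)$ and $X\notin U(M)$, and the claim follows.
\end{proof}

In Example~\ref{exa.W} we have $U(X)=\{X\}$ and $U(2X)=\emptyset$.

\subsection{Orbits and coordinates}\label{ssec.orbits}

We now compare processes up to the addition of variables from a given set.

\begin{defi}
Let $S\subseteq\Var$. We write $M\approx_S N$ if $M+A\sim N+B$ for some $A,B\in\NN^S$. This is a congruence, and we call its classes \emph{$S$-orbits}. We define
\[
I_S(M):=\{A-B \mid A,B\in\NN^S,\ M+A\sim M+B\},
\]
and let $\Lambda_S(M)\subseteq\QQ^S$ be the linear span of $I_S(M)$. We write $M\equiv_S N$ if $M+A\sim N+B$ for some $A,B\in\NN^S$ with $A-B\in\Lambda_S(M)$.
\end{defi}

\begin{lem}\label{lem.coord}
Let $\mathcal O$ be the $S$-orbit of $M$, and let $\Lambda=\Lambda_S(M)$. The set $I_S(P)$ is a group, and is the same for all $P\in\mathcal O$. There is a \emph{coordinate map} $\gamma\colon\mathcal O\to\QQ^S/\Lambda$ that is invariant under bisimilarity and satisfies
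\[
\gamma(M)=0,\qquad \gamma(P+A)=\gamma(P)+A \quad\text{for } A\in\NN^S .
\]
For $P,Q\in\mathcal O$ we have $P\equiv_S Q$ precisely when $\gamma(P)=\gamma(Q)$.
\end{lem}

\begin{proof}
The set $I_S(P)$ is a group because $\sim$ is a congruence. If $P+A\sim Q+B$ and $P+C\sim P+D$, then $Q+B+C\sim Q+B+D$, so $I_S(P)\subseteq I_S(Q)$ for all $P,Q\in\mathcal O$.

Put $\gamma(P):=B-A+\Lambda$, where $P+A\sim M+B$. If also $P+A'\sim M+B'$, then $M+B+A'\sim M+B'+A$, so $\gamma$ is well defined. Its properties are immediate. Finally, $P+A\sim Q+B$ implies $\gamma(P)-\gamma(Q)=B-A+\Lambda$, which gives the last claim.
\end{proof}

By Lemma~\ref{lem.traps}, the trap $U(M)$ can only shrink along a run. The space $\Lambda_S(M)$ can only grow.

\begin{lem}\label{lem.grow}
If $M\to_\alpha M'$, then $\Lambda_S(M)\subseteq\Lambda_S(M')$.
\end{lem}

\begin{proof}
Let $M+A\sim M+B$ with $A,B\in\NN^S$. By~(\ref{eqn:power}), for every $j$ the step $M+jA\to_\alpha M'+jA$ is matched by a step $M+jB\to_\alpha P_j$. There are finitely many rules, so for some $i<j$ the matching steps use the same rule or pair of rules. Then
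\[
M'+jA\ \sim\ P_j\ =\ P_i+(j-i)B\ \sim\ M'+iA+(j-i)B ,
\]
and hence $(j-i)(A-B)\in I_S(M')$.
\end{proof}

\subsection{A characterisation of bisimilarity}

The definition of $M\equiv_S N$ pads both processes with variables from $S$. The padding can perform steps that $M$ and $N$ cannot, so we need a way to remove it.

\begin{prop}\label{prop.key}
Let $N$ be a process, $S=\Var\setminus U(N)$ and $Z\subseteq S$. Suppose that every $P\approx_Z N$ contains each variable of $S\setminus Z$ at most once. Then $M\equiv_S N$ implies $M\approx_Z N$.
\end{prop}

We outline the argument here and give it in full in Appendix~\ref{app.proofs}.

\begin{proof}[Proof sketch]
The variables that cannot run to $\NN^Z$ form a trap, and the hypothesis makes this trap small for $N$. So every variable of $S$ has a finite distance to $\NN^Z$. This distance extends to an invariant of the $S$-orbit of $N$, and plays the role that the norm plays for normed processes. We use it to show that the orbit, taken modulo $\approx_Z$, is a free commutative monoid. In such a monoid one can cancel common summands and divide by positive integers, which takes us from $\equiv_S$ to $\approx_Z$.
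\end{proof}

With this in hand we can establish Equation~(\ref{eqn:main}).

\begin{thm}\label{thm.char}
We have $M\sim N$ precisely when $U(M)=U(N)$ and $M\equiv_S N$, where $S=\Var\setminus U(M)$.
\end{thm}

\begin{proof}
The condition is necessary by Lemma~\ref{lem.traps}(1). It defines a symmetric relation, which we show to be a bisimulation. Let $M$ and $N$ satisfy it, and let $M\to_\alpha M'$.

Let $\gamma$ and $\gamma'$ be the coordinate maps of the $S$-orbits of $M$ and $M'$, with $\gamma(M)=0$ and $\gamma'(M')=0$. By Lemma~\ref{lem.grow}, we may read the values of $\gamma$ modulo $\Lambda_S(M')$. We say that a process $P\approx_S M$ \emph{answers} if it has a step $P\to_\alpha P'$ such that
\[
P'\approx_S M' \quad\text{and}\quad \gamma'(P')=\gamma(P) \bmod \Lambda_S(M') .
\]
The process $M$ answers. Answering is preserved by bisimilarity and by adding variables from $S$. Since a step consumes at most two variables, we also have, for $X\in S$,
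\begin{equation}\label{eqn:two}
P+X \text{ answers and } P(X)\ge2 \quad\Longrightarrow\quad P \text{ answers}.
\end{equation}

Suppose that $N$ does not answer. Choose a maximal $Z\subseteq S$ such that no $N+A$ with $A\in\NN^Z$ answers. Then no $P\approx_Z N$ answers. We verify the hypothesis of Proposition~\ref{prop.key}. Let $P+A\sim N+B$ with $A,B\in\NN^Z$, and let $X\in S\setminus Z$. By maximality, $N+C+jX$ answers for some $C\in\NN^Z$ and $j\in\NN$, and hence so does $P+A+C+jX$. If $P(X)\ge2$, then $P+A+C$ answers by~(\ref{eqn:two}), although $P+A+C\approx_Z N$. So $P(X)\le1$. The proposition now gives $M\approx_Z N$, which is impossible because $M$ answers.

Therefore $N$ answers. As $\gamma(N)=0$, this gives a step $N\to_\alpha N'$ with $M'\equiv_S N'$. By Lemma~\ref{lem.traps}(2), both $U(M')$ and $U(N')$ are disjoint from $S$, and by Lemma~\ref{lem.traps}(1) they are then equal. Their complement $S'$ contains $S$, so $M'\equiv_{S'}N'$.
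\end{proof}

By Lemma~\ref{lem.traps}(4), the processes in a cell $c$ share the set $S$ of the theorem and lie in one $S$-orbit. They therefore share the space $\Lambda_S$, which we denote by $\Lambda(c)$ and regard as a subspace of $\QQ^\Var$.

\begin{cor}\label{cor.affine}\hfill
\begin{enumerate}
\item Let $M\sim N$, $\cell(P)=\cell(M)$ and $\cell(Q)=\cell(N)$. Then $P\sim Q$ precisely when $P-Q\in M-N+\Lambda(\cell(M))$.
\item If $M\to_\alpha M'$, then $\Lambda(\cell(M))\subseteq\Lambda(\cell(M'))$.
\end{enumerate}
\end{cor}

\begin{proof}
In~(1), the four processes have the same greatest small trap and lie in one orbit, with $\gamma(M)=\gamma(N)$. So $\gamma(P)-\gamma(Q)$ is the class of $(P-M)-(Q-N)$, and Theorem~\ref{thm.char} applies. Part~(2) follows from Lemma~\ref{lem.grow}, since $U(M')\subseteq U(M)$.
\end{proof}

\subsection{The algorithm}\label{ssec.algorithm}

Corollary~\ref{cor.affine} does not tell us how to compute the spaces $\Lambda(c)$, and we will not need to. It is enough to search among affine spaces that have a short description.

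\begin{defi}
A \emph{region} is a triple $(c,d,W)$, where $c$ and $d$ are cells and $W$ is an affine subspace of $\QQ^\Var$. It \emph{contains} the pairs $(M,N)$ with $\cell(M)=c$, $\cell(N)=d$ and $M-N\in W$.

A set $\mathcal R$ of regions is \emph{closed} if the following holds whenever a region $(c,d,W)\in\mathcal R$ contains $(M,N)$. For every step $M\to_\alpha M'$ there is a step $N\to_\alpha N'$, and for every step $N\to_\alpha N'$ there is a step $M\to_\alpha M'$, such that $\mathcal R$ has a region $(\cell(M'),\cell(N'),W')$ with
\[
W+(M'-M)-(N'-N)\subseteq W' .
\]
\end{defi}

In this situation $M'-N'\in W'$, so all pairs contained in the regions of a closed set are bisimilar.

Fix input processes $M_0$ and $N_0$. Let $e$ bound the change in multiplicity that one step can cause, and put
\[
k_0:=(n+1)(2^n+1)^{2n},\qquad b:=\|M_0-N_0\|_\infty+2ek_0 .
\]
A region is \emph{bounded} if $W$ is the affine hull of at most $n+1$ integer points with entries in $[-b,b]$. A bounded region has a description of polynomial size.

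\begin{lem}\label{lem.regions}
If $M_0\sim N_0$, then some closed set of bounded regions has a region that contains $(M_0,N_0)$.
\end{lem}

\begin{proof}
We form a graph on pairs of cells. Whenever $M\sim N$, $M\to_\alpha M'$, $N\to_\alpha N'$ and $M'\sim N'$, it has an edge from $(\cell(M),\cell(N))$ to $(\cell(M'),\cell(N'))$ with label $(M'-M)-(N'-N)$. Let $W_k(c,d)$ be the affine hull of the points $M_0-N_0+\delta$, where $\delta$ is the sum of the labels on a path of length at most $k$ from $(\cell(M_0),\cell(N_0))$ to $(c,d)$.

The family $W_{k+1}$ is determined by the family $W_k$, and each member can grow at most $n+1$ times. So the sequence is constant from $k_0$ on. Let $\mathcal R$ consist of the regions $(c,d,W_{k_0}(c,d))$ whose third component is not empty. These regions are bounded.

For a pair of cells $(c,d)$ that contains a bisimilar pair $(M,N)$, put $W^*(c,d):=M-N+\Lambda(c)$. By Corollary~\ref{cor.affine}, this does not depend on the choice of the pair, and $W^*(c,d)+\delta\subseteq W^*(c',d')$ for every edge from $(c,d)$ to $(c',d')$ with label $\delta$. Hence $W_{k_0}(c,d)\subseteq W^*(c,d)$, and every pair contained in a region of $\mathcal R$ is bisimilar. A step from either member of such a pair thus has a match that gives an edge of the graph. Since $W_{k_0+1}=W_{k_0}$, the set $\mathcal R$ is closed.
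\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm.main}]
Start with the exponentially many bounded regions, and repeatedly delete a region at which the closure condition fails. This leaves the greatest closed set of bounded regions. Accept if one of its regions contains $(M_0,N_0)$. The answer is correct by Lemma~\ref{lem.regions}.

It remains to test the closure condition at a region. A step consumes at most two variables, so the condition depends on $(M,N)$ only through $\min(M,2^n+2)$ and $\min(N,2^n+2)$. There are exponentially many such truncations. Whether the region contains a pair with given truncations is an integer linear feasibility problem of polynomial size, which is in \textsf{NP}. So each test takes exponential time.
\end{proof}

\section{Pebble Games and the Lower Bound}\label{sec.lower}

Our reduction passes through the following game between Attacker and Defender.

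\begin{defi}
A \emph{linear pebble game} has a finite set of \emph{bits} and a finite set of \emph{pebbles}, each with its own finite set of \emph{positions}. A position $\pi$ comes with a set $B_\pi$ of at most eight bits, which it \emph{covers}, and a linear subspace $E_\pi\subseteq\FF^{B_\pi}$.

A \emph{placement} gives every pebble $i$ a position $\pi_i$ and an assignment $g_i\in E_{\pi_i}$, such that the $g_i$ agree on common bits. In each round, Attacker lifts a pebble, which discards its assignment, and puts it on a different position. Defender must give it an assignment that yields a placement again. Attacker wins if at some point Defender cannot do so, and otherwise Defender wins.
\end{defi}

\subsection{From games to processes}

Fix a linear pebble game. A \emph{working variable} of pebble $i$ is a triple $X=(i,\pi,\sigma)$, where $\pi$ is a position of $i$ and $\sigma\in\FF^{B_\pi}$ is arbitrary. Its \emph{label} is $\ell(X):=(i,\pi,\sigma+E_\pi)$. A \emph{working process} has one working variable for each pebble. Two working processes \emph{represent} a placement if both have the positions of that placement, and for each $i$ the difference between their assignments is $g_i$.

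We must make it observable whether two pebbles agree on a bit, while hiding its value. A \emph{test} $o$ consists of a bit $v$ and two distinct pebbles that both have a position covering $v$. For a working variable $X=(i,\pi,\sigma)$ of one of these pebbles, we put $\zero_o(X):=1$ if $v\in B_\pi$ and $\sigma(v)=0$, and $\one_o(X):=1$ if $v\in B_\pi$ and $\sigma(v)=1$. In all other cases these integers are $0$. The \emph{outcome} of $o$ in a working process is the set of integers
\[
\{\,\zero_o(X)+\one_o(Y),\ \zero_o(Y)+\one_o(X)\,\},
\]
where $X$ and $Y$ are the variables of the two pebbles. The outcome is
\begin{itemize}
\item $\{0\}$ if neither pebble covers $v$, and $\{0,1\}$ if exactly one does;
\item $\{1\}$ if both cover $v$ and agree on it, and $\{0,2\}$ if both cover $v$ and disagree.
\end{itemize}
It follows that two working processes represent a placement precisely when they have the same labels and the same outcomes.

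Our specification has the working variables, a variable $T$, and variables $C_{o,0}$, $C_{o,1}$ and $D_o$ for each test $o$. Its actions are $\tau$, $a$, $d$, $\bar d$, the labels, and $c_o$, $\bar c_o$, $s_o$, $h_o$ for each test $o$. The only complementary pairs among them are $d,\bar d$ and $c_o,\bar c_o$. A working variable $X$ has the following rules, for every working variable $X'$ of the same pebble and every test $o$ that involves this pebble:
\[
\begin{array}{lll}
X\to_a X', & X\to_{\ell(X)}X, & X\to_{s_o}C_{o,\zero_o(X)},\\
X\to_{c_o}D_o,\qquad & X\to_{\bar c_o}D_o,\qquad & X\to_\tau D_o \ \text{ if } \one_o(X)=0 .
\end{array}
\]
The other rules are as follows, for all $b,b'\in\{0,1\}$, all labels $\ell$, all actions $\alpha$ and all actions $\beta\ne h_o$:
\[
\begin{array}{llll}
C_{o,b}\to_a C_{o,b'},\quad & C_{o,b}\to_\ell C_{o,b},\quad & C_{o,0}\to_\tau D_o,\quad & C_{o,b}\to_\beta T,\\
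C_{o,b}\to_d D_o, & C_{o,b}\to_{\bar d}D_o, & D_o\to_\beta D_o, & D_o\to_\beta T,\\
T\to_\alpha T .
\end{array}
\]
While both pebbles of $o$ are working, their handshake on $c_o$ hides the rule $X\to_\tau D_o$. After one of them has performed $s_o$, that handshake is gone, and one element of the outcome becomes observable. If both perform $s_o$, the handshake on $d$ hides it again.

\begin{thm}\label{thm.simulation}
If two working processes represent a placement, then they are bisimilar precisely when Defender wins from that placement.
\end{thm}

\begin{proof}
We divide the non-working processes that are reachable from a working process into \emph{kinds}. A process has kind $\mathsf T$ if it contains $T$, or contains non-working variables of two different tests. Otherwise its non-working variables belong to a single test $o$, and stem from the pebbles of $o$. It then has
\begin{itemize}
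\item kind $\mathsf D_o$ if it contains $D_o$;
\item kind $\mathsf B_o$ if both pebbles of $o$ have become $C$-variables;
\item kind $\mathsf C_o^u$ if one has become $C_{o,b}$ and the other is a working variable $Y$, where $u=b+\one_o(Y)$.
\end{itemize}
A process of kind $\mathsf T$ can perform every action, and always stays in kind $\mathsf T$. A process of one of the kinds for $o$ has a $\beta$-step to kind $\mathsf T$ for every $\beta\neq h_o$. Inspection of the rules shows that its other steps are exactly the following, where $\ell$ ranges over all labels.
\[
\begin{array}{l|l}
\text{kind} & \text{actions and resulting kinds}\\ \hline
\mathsf D_o & \text{every } \beta\ne h_o \text{ to } \mathsf D_o\\[2pt]
\mathsf B_o & a,\ell \text{ to } \mathsf B_o;\quad d,\bar d,\tau \text{ to } \mathsf D_o\\[2pt]
\mathsf C_o^u & a \text{ to } \mathsf C_o^{u'} \text{ for } u'\in\{0,1,2\} \text{ with } |u'-u|\le1;\quad \ell \text{ to } \mathsf C_o^u;\quad s_o \text{ to } \mathsf B_o;\\
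 & c_o,\bar c_o,d,\bar d \text{ to } \mathsf D_o;\quad \tau \text{ to } \mathsf D_o \text{ if } u<2
\end{array}
\]
For the last row, note that an $a$-step can set either $b$ or $\one_o(Y)$ to either value. Note also that every handshake leads to kind $\mathsf T$, as it uses a rule $C_{o,b}\to_\beta T$ or produces some $D_{o'}$ with $o'\ne o$.

So processes of the same kind are bisimilar. The kinds $\mathsf T$, $\mathsf C_o^0$, $\mathsf C_o^1$ and $\mathsf C_o^2$ are pairwise not bisimilar. Indeed, only $\mathsf T$ enables $h_o$. Among the other three, only $\mathsf C_o^2$ enables $h_o$ after every $\tau$-step. Finally, $\mathsf C_o^1$ has an $a$-step to $\mathsf C_o^2$, while $\mathsf C_o^0$ does not.

A working process has $a$-steps that replace one working variable, and a loop for each of its labels. For every test $o$, it has steps with the actions $c_o$, $\bar c_o$ and $\tau$ to kind $\mathsf D_o$, and an $s_o$-step to kind $\mathsf C_o^u$ for each $u$ in the outcome of $o$. It has no other steps.

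Now relate processes of the same kind, as well as working processes that represent a placement from which Defender wins. To see that this is a bisimulation, we only have to match the $a$-steps of working processes. If one side moves to $(i,\pi,\sigma)$, the other moves to $(i,\pi,\sigma+g)$. Here $g$ is Defender's winning reply if the position has changed, and the current assignment $g_i$ if it has not.

Conversely, bisimilar working processes have the same labels and outcomes, so they represent a placement. When Attacker moves pebble $i$ to $\pi$, let the first process take an $a$-step to $(i,\pi,0)$. The matching step must change the position of pebble $i$, and so changes no other pebble. The resulting bisimilar pair provides Defender's reply, and he can continue in this way forever.
\end{proof}

\subsection{From alternating machines to networks}

It remains to show that linear pebble games are \EXP-hard. Let $V=\FF^2$, and let $H_1,H_2,H_3$ be its three one-dimensional subspaces. We first describe a computation by an exponentially large undirected graph, along which a vector of $V$ is transported.

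\begin{defi}
A \emph{network} has an alphabet $\Gamma$, a length $m\ge3$, and a simple bipartite graph of \emph{left} and \emph{right controls}. Each edge $\lambda=(l,r)$ of this graph is called a \emph{link}. It has a \emph{slack} $H_\lambda\in\{0,H_1,H_2,H_3\}$ and partial injections $\varphi_{\lambda,1},\dots,\varphi_{\lambda,m}$ on $\Gamma$. A link is \emph{plain} if its slack is $0$ and all its injections are the identity on $\Gamma$.

A \emph{node} is a pair $(q,t)$ of a control $q$ and a word $t\in\Gamma^m$. The link $\lambda=(l,r)$ \emph{joins} $(l,t)$ and $(r,t')$ if $\varphi_{\lambda,i}(t_i)=t'_i$ for all $i$. A network also has a \emph{start node} $x_0$ and a \emph{final control} $z$. A control is \emph{near} if its distance to $z$ is at most six. We require that the control of $x_0$ is not near, and that all links at near controls are plain.
\end{defi}

In the \emph{transport game}, a vector $G\in V$ sits at a node. Attacker moves it along a join of his choice, in either direction, and Defender then adds an element of the slack to it. Attacker wins if a nonzero vector reaches a node with control $z$.

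A \emph{defence} assigns a subspace $\Safe(x)\subseteq V$ to every node $x$, such that $\Safe(x_0)=V$, $\Safe(x)=0$ if the control of $x$ is near, and
\begin{equation}\label{eqn:defence}
\Safe(x)+H=\Safe(y)+H \quad\text{whenever $x$ and $y$ are joined with slack $H$.}
\end{equation}

\begin{lem}\label{lem.network}
For every language in \EXP{} there is a polynomial-time map from words to networks with the following properties. If the word is in the language, Attacker wins the transport game from $x_0$ with every nonzero vector. If it is not, the network has a defence.
\end{lem}

\begin{proof}
By~\cite{CKS}, the language is accepted by an alternating Turing machine with a tape of polynomial length $m\ge3$. We may assume that every configuration $c$ outside an accepting state has exactly two successors $c'$ and $c''$, with rejecting states looping. If $c$ is universal, its only \emph{clause} is $(c',c'')$. If $c$ is existential, its clauses are $(c',c')$ and $(c'',c'')$. The \emph{accepted} configurations form the least set that contains those with an accepting state, and contains $c$ whenever it contains both members of a clause of $c$.

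We first ignore the requirement that the graph of controls be simple and bipartite. A configuration is a node whose control is its state and head position. For each clause of $c$ and each $j\in\{1,2\}$ we add a \emph{gate}. This is a node joined to $c$ with slack $H_j$, and to the two members of the clause with the two other subspaces among $H_1,H_2,H_3$. Its word is the tape of $c$. Its control records the state, the head position, the scanned symbol, which clause is meant, and $j$. The injections of its three links are the identity away from the head, and consist of a single pair at the head. Nodes with this control but a different scanned symbol are therefore isolated. We also add a path of four plain links on new controls, ending in $z$, and connect every accepting control to its other end by a plain link.

Suppose that a vector $G\ne0$ sits at an accepted configuration $c$. If its state is accepting, Attacker follows the plain links to $z$. Otherwise he takes a clause whose members were accepted at an earlier stage, chooses $j$ with $G\notin H_j$, and moves to the gate. The new vector is nonzero, so it lies outside the slack of at least one of the two other joins. Attacker follows that join, and the vector stays nonzero. By induction he wins.

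Suppose that the initial configuration $x_0$ is not accepted. Let $\Safe$ be $0$ on accepted configurations and on the final path, and $V$ on other configurations and on isolated gate nodes. For a gate $y$, let $\Safe(y)$ be the intersection of the slacks of its joins to accepted configurations, which is $V$ if there are none. Consider a join of slack $H$ between $y$ and a configuration $x$. If $x$ is accepted, both sides of~(\ref{eqn:defence}) equal $H$. For the other case, observe that if two joins of a gate lead to accepted configurations, then so does the third. So if $x$ is not accepted, $\Safe(y)$ is $V$ or a one-dimensional subspace other than $H$, and both sides equal $V$. The plain links only join nodes with $\Safe=0$.

Finally, we subdivide every link by a new control, and take the new controls as the left ones. One half of the link is plain, and the other keeps the slack and the injections, inverted if necessary. A new node gets the subspace of its neighbour across the plain half. This makes the graph simple and bipartite, and preserves both properties. All near controls lie on the subdivided final path, and their links are plain.
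\end{proof}

\subsection{From networks to games}

Fix a network. We will write its nodes as paths in a layered graph of polynomial size, and distribute the transported vector over the edges of such a path.

\begin{defi}
The \emph{layered graph} has a source, a sink, and at each \emph{level} $i\in\{0,\dots,m\}$ the vertices $(q,u,v)$. Here $q$ is a control and $u,v\in\Gamma\cup\{\#\}$, with $u=\#$ precisely when $i=0$ and $v=\#$ precisely when $i=m$.

\emph{Layer} $0$ has an edge from the source to each vertex of level $0$, and layer $m+1$ has an edge from each vertex of level $m$ to the sink. For $1\le i\le m$, layer $i$ has an edge from $(q,u,v)$ at level $i-1$ to $(q',u',v')$ at level $i$ if
\begin{itemize}
\item $q=q'$ and $v=u'$; or
\item $\lambda=(q,q')$ is a link with left control $q$, and $\varphi_{\lambda,i}(v)=u'$. We call this edge a \emph{$\lambda$-boundary}.
\end{itemize}
We put $H_e:=H_\lambda$ if $e$ is a $\lambda$-boundary in layer $2$, and $H_e:=0$ for all other edges.
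\end{defi}

By a \emph{path} we now mean a path from the source to the sink, and $H(P)$ denotes $H_e$ for the edge $e$ of $P$ in layer $2$. Two paths are \emph{$i$-neighbours} if they differ exactly in their vertex at level $i$.

A path has at most one boundary, since a boundary leads from a left control to a right control. We identify the paths without a boundary with the nodes, where $(q,t)$ has the vertex $(q,t_i,t_{i+1})$ at level $i$. Because the maps $\varphi_{\lambda,i}$ are injective, a vertex on a path is determined by its control and the two adjacent vertices. This leaves the following possibilities for neighbours.
\begin{itemize}
\item For $0<i<m$, a path has at most one $i$-neighbour. Passing to it moves a $\lambda$-boundary between layers $i$ and $i+1$.
\item Two $0$-neighbours belong to a family of mutual $0$-neighbours that consists of one node with a right control and some paths with a boundary in layer $1$.
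\item Likewise, two $m$-neighbours belong to a family that consists of one node with a left control and some paths with a boundary in layer $m$.
\end{itemize}
The first item arranges the paths with a $\lambda$-boundary into maximal chains, which we call \emph{sweeps}. A sweep \emph{touches} a node if it contains a neighbour of that node, so it touches at most two nodes. Two nodes are joined by $\lambda$ precisely when a sweep with $\lambda$-boundaries touches both.

\begin{lem}\label{lem.paths}
A defence extends to all paths, such that $H(P)\subseteq\Safe(P)$ and the following hold.
\begin{enumerate}
\item For every $G\in\Safe(P)$ and every level $i$, some vector in $G+H(P)$ lies in $\Safe(P')$ for all $i$-neighbours $P'$ of $P$.
\item If $P$ has a vertex with a near control, then $\Safe(P)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P$ have a boundary. If its sweep touches no node, put $\Safe(P):=H(P)$. Otherwise put $\Safe(P):=\Safe(x)+H(P)$, where $x$ is a node touched by the sweep. If there are two, we take the one with the right control when the boundary is in layer $1$ or $2$, and the other one in later layers. By~(\ref{eqn:defence}), both choices give the same subspace in layer $2$.

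If $H(P)=0$, then $\Safe(P)\subseteq\Safe(P')$ for every neighbour $P'$. If $H(P)\ne0$, the boundary is in layer $2$. Then $P$ has at most one $i$-neighbour $P'$, and $\Safe(P)=\Safe(P')+H(P)$. This proves~(1). For~(2), a sweep of a plain link touches two nodes, and these have the same subspace.
\end{proof}

We can now define the pebble game. Every edge $e$ carries a \emph{value} in $V/H_e$, which we write with one or two bits. A \emph{potential} is a map $p$ from the vertices to $V$ that vanishes at the source, at the sink, and at all vertices with control $z$. It \emph{induces} the value
\[
\partial p(e):=p(x)+p(y)+H_e
\]
on the edge $e$ from $x$ to $y$.

There is one \emph{layer pebble} for each layer, whose positions are the single edges of that layer. There is also a \emph{helper}. Its positions are the empty set and the sets of four edges that form two routes of length two between the same vertices. A position covers the bits of its edges, and its subspace consists of the assignments that are induced by some potential. Initially the helper is on the empty set and the layer pebbles are on the path $x_0$, with a nonzero value in layer $1$ and the value $0$ elsewhere. This game can be computed in polynomial time.

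The \emph{total} of a path $P$ whose edges are all pebbled is the sum of their values, in $V/H(P)$.

\begin{lem}\label{lem.attacker}
If Attacker wins the transport game from $x_0$ with every nonzero vector, then he wins the pebble game.
\end{lem}

\begin{proof}
Suppose that the layer pebbles are on $P$, and let $P'$ be a neighbour of $P$. Attacker puts the helper on the four edges where the paths differ, unless it is already there, and then moves two layer pebbles to $P'$. The values under the helper are induced by a potential, so the totals of $P$ and $P'$ agree modulo $H(P)+H(P')$.

By following a sweep, Attacker can thus move the layer pebbles along any join, and the total changes by an element of its slack. He plays his winning strategy for the transport game in this way. If Defender could always reply, they would reach a node with control $z$ and a nonzero total. But all potentials vanish on such a path, so each of its edges can only have the value $0$.
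\end{proof}

\begin{lem}\label{lem.defender}
If the network has a defence, then Defender wins the pebble game.
\end{lem}

\begin{proof}
If at some moment, possibly while a pebble is lifted, all pebbled values are induced by a single potential, then Defender wins by replying according to that potential forever. Until then he maintains the following invariant: initially, and each time the helper is lifted, the layer pebbles form a path $P$ whose total lies in $\Safe(P)/H(P)$.

Suppose that the invariant holds and the helper is put in layers $i$ and $i+1$. If its position is empty, as it is initially, choose $i$ arbitrarily. Call these two layers \emph{inner} and the others \emph{outer}, and fix an outer layer $j$. By Lemma~\ref{lem.paths}(1), the total has a representative $G\in V$ that lies in $\Safe(P)$ and in $\Safe(P')$ for every $i$-neighbour $P'$.

Choose representatives in $V$ of the values on $P$ whose sum is $G$, and subtract $G$ from the one in layer $j$. Their partial sums define a map $p$ on the vertices of $P$ that vanishes at the source and the sink. We extend it by $0$ to all other vertices. If $G\ne0$, then $P$ has no near control by Lemma~\ref{lem.paths}(2), so $p$ is a potential. If $G=0$, then $p$ is a potential too, because any vertices of $P$ with control $z$ are connected to the source or the sink by edges that can only have the value $0$. In that case $p$ induces all pebbled values and Defender has won. So assume that $G\ne0$.

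The pebbled values are $\partial p+G$ in layer $j$ and $\partial p$ elsewhere. Defender gives the helper the values $\partial p$, and does the same whenever an inner layer pebble moves. This continues until Attacker lifts the helper or an outer layer pebble. Suppose that he lifts the helper while the layer pebbles form a path. That path is $P$ or an $i$-neighbour of $P$, and $G$ represents its total, so the invariant holds again.

In all other cases, the edges that are still pebbled do not connect the source to the sink, even if we ignore their direction. Indeed, either an outer layer is empty, or there is one edge per layer and these edges do not form a path. We show that their values are induced by a potential. Let $e$ be the edge of $P$ in layer $j$. If the pebble on $e$ was lifted, then $p$ is such a potential. Otherwise $e$ is the only pebbled edge in layer $j$. Consider the undirected graph of the other pebbled edges. One endpoint of $e$ lies in a component $Y$ of this graph that contains neither the source, the sink, nor the other endpoint of $e$.

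At most six pebbled edges lie outside $P$. So every control in $Y$ is within distance six of a control on $P$, and is therefore different from $z$. Adding $G$ to $p$ on $Y$ thus gives a potential, and this potential induces all pebbled values.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm.main}]
Fix a language in \EXP. Given a word, construct the network of Lemma~\ref{lem.network}, its pebble game, and the specification of Theorem~\ref{thm.simulation}. The last of these has polynomial size because a position covers at most eight bits, and each of its right-hand sides is a single variable. Let $M$ and $N$ be working processes with the initial positions, where $M$ has the zero assignments and $N$ has the initial assignments. By Lemmas~\ref{lem.attacker} and~\ref{lem.defender}, the word is in the language precisely when $M\not\sim N$. Since \EXP{} is closed under complement, the claim follows.
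\end{proof}

\section{Related Work}

The closest earlier result is Jan\v{c}ar's \PSP{} algorithm for BPP without communication~\cite{Jancar}. We take from it the use of traps, and the idea that the cost of emptying a set of variables is a linear invariant. In Jan\v{c}ar's setting these invariants characterise bisimilarity on their own. In ours they only supply a norm, to which we apply the unique decomposition theorem of Luttik and van Oostrom~\cite{LvO}. Unique decomposition also underlies the polynomial-time algorithms for normed processes, both without communication~\cite{HJM} and with it~\cite{FL}. Counting a $\tau$-step twice, as we do in the appendix, is familiar from the normed case~\cite{Christensen}. The iteration of affine hulls in Lemma~\ref{lem.regions} goes back to Karr~\cite{Karr}.

Laroussinie and Schnoebelen~\cite{LS} showed that bisimilarity is \EXP-hard for synchronised products of finite automata. For CCS with static restriction, He, Fu and Fu~\cite{HFF} showed that it is undecidable. In both settings synchronisation can be enforced, so that the components can directly simulate a machine. In our reduction, any working component can change its state at any time.

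Hiding bits so that only their parities are observable is the idea of Cai, F\"urer and Immerman~\cite{CFI}, and Grohe~\cite{Grohe} used it to encode monotone circuits in pebble games. Compressed versions of such constructions appear in~\cite{GLNS}. Recently, Weisfeiler--Leman equivalence with the dimension as part of the input was shown to be \EXP-complete~\cite{OpenAI,Implicit}. Lemmas~\ref{lem.network}--\ref{lem.defender} belong to this line of work, and we do not claim the idea of handling an exponentially large parity system with few pebbles. We give a direct proof because we need a game in which each pebble holds a bounded number of bits. The new ingredient of the lower bound is Theorem~\ref{thm.simulation}, which realises such games by handshakes that cannot be enforced.

\section{Conclusion}

Strong bisimilarity for CCS without restriction and relabelling is \EXP-complete. Communication therefore makes the problem strictly harder, unless $\PSP=\EXP$.

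The two halves of the proof locate this difficulty. Theorem~\ref{thm.char} shows that variables which occur in large numbers behave linearly, as they do without communication. Theorem~\ref{thm.simulation} shows that a fixed collection of finite-state components already accounts for the full complexity.

Our reduction uses a separate channel for every test, and we do not know the complexity when the number of channels is fixed. It would also be interesting to allow relabelling, which can hide the channel on which a handshake is offered.

\begin{thebibliography}{99}

\bibitem{CFI} J.-Y. Cai, M. F\"urer and N. Immerman. An optimal lower bound on the number of variables for graph identification. \emph{Combinatorica} 12(4), 1992.

\bibitem{CKS} A. K. Chandra, D. C. Kozen and L. J. Stockmeyer. Alternation. \emph{Journal of the ACM} 28(1), 1981.

\bibitem{Christensen} S. Christensen. \emph{Decidability and Decomposition in Process Algebras}. PhD thesis, University of Edinburgh, 1993.

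\bibitem{CHM93} S. Christensen, Y. Hirshfeld and F. Moller. Bisimulation equivalence is decidable for basic parallel processes. In \emph{CONCUR}, 1993.

\bibitem{CHM94} S. Christensen, Y. Hirshfeld and F. Moller. Decidable subsets of CCS. \emph{The Computer Journal} 37(4), 1994.

\bibitem{FL} S. Fr\"oschle and S. Lasota. Normed processes, unique decomposition, and complexity of bisimulation equivalences. \emph{Electronic Notes in Theoretical Computer Science} 239, 2009.

\bibitem{Grohe} M. Grohe. Equivalence in finite-variable logics is complete for polynomial time. \emph{Combinatorica} 19(4), 1999.

\bibitem{GLNS} M. Grohe, M. Lichter, D. Neuen and P. Schweitzer. Compressing CFI graphs and lower bounds for the Weisfeiler--Leman refinements. In \emph{FOCS}, 2023.

\bibitem{HFF} C. He, Y. Fu and H. Fu. Decidability of behavioral equivalences in process calculi with name scoping. In \emph{FSEN}, 2011.

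\bibitem{HJM} Y. Hirshfeld, M. Jerrum and F. Moller. A polynomial-time algorithm for deciding bisimulation equivalence of normed Basic Parallel Processes. \emph{Mathematical Structures in Computer Science} 6(3), 1996.

\bibitem{Jancar} P. Jan\v{c}ar. Strong bisimilarity on Basic Parallel Processes is PSPACE-complete. In \emph{LICS}, pages 218--227, 2003.

\bibitem{Karr} M. Karr. Affine relationships among variables of a program. \emph{Acta Informatica} 6, 1976.

\bibitem{LS} F. Laroussinie and Ph. Schnoebelen. The state explosion problem from trace to bisimulation equivalence. In \emph{FoSSaCS}, 2000.

\bibitem{Implicit} \emph{Lower bounds for the Weisfeiler--Leman algorithm via implicit parity systems}. Preprint, arXiv:2612.37711, 2026.

\bibitem{LvO} B. Luttik and V. van Oostrom. Decomposition orders: another generalisation of the fundamental theorem of arithmetic. \emph{Theoretical Computer Science} 335, 2005.

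\bibitem{Milner} R. Milner. \emph{Communication and Concurrency}. Prentice Hall, 1989.

\bibitem{OpenAI} OpenAI. Variable-dimension Weisfeiler--Leman equivalence on general and subcubic graphs. Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem{Srba} J. Srba. Strong bisimilarity and regularity of Basic Parallel Processes is PSPACE-hard. In \emph{STACS}, 2002.

\end{thebibliography}

\appendix

\section{Proofs}\label{app.proofs}

This appendix proves Proposition~\ref{prop.key}. We rely on the following result.

\begin{thmC}[\cite{LvO}]\label{thm.LvO}
Suppose that a commutative monoid has a well-founded partial order $\preceq$ with least element $0$, such that
\begin{enumerate}
\item $x\prec y$ implies $x+z\prec y+z$;
\item $x\preceq y+z$ implies $x=y'+z'$ for some $y'\preceq y$ and $z'\preceq z$;
\item if $jx\preceq y$ for all $j\in\NN$, then $x=0$.
\end{enumerate}
Then every element is uniquely a sum of indecomposable elements; that is, the monoid is free commutative.
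\end{thmC}

We give a visible step \emph{cost} $1$ and a $\tau$-step cost $2$. Bisimilar processes match each other's runs by runs of the same cost. Moreover, a run $P+K\run Q$ can be \emph{split} into runs $P\run P'$ and $K\run K'$, with $Q=P'+K'$ and the same total cost. To do so, we replace each handshake between the two parts by its two visible halves.

Fix $N$, $S$ and $Z$ as in the proposition. Let $U=U(N)$, and let $\mathcal O$ be the $S$-orbit of $N$. Since $U$ is small for $N$, every $P\in\mathcal O$ satisfies $P(U)<2^{|U|}$.

\begin{lem}\label{lem.reach}
Every variable of $S$ has a run to $\NN^Z$.
\end{lem}

\begin{proof}
Let $U'$ be the set of variables that have no run to $\NN^Z$. It is a trap, it contains $U$, and it is disjoint from $Z$. We show that it is small for $N$, so that $U'=U$.

Let $P\sim N+K$ with $K(U')=0$. Then $K\run A$ for some $A\in\NN^Z$, so $P\run P'\sim N+A$ for some $P'$. We have $P'\approx_Z N$, so $P'$ contains each variable of $U'\setminus U$ at most once. Therefore
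\[
P(U')\le P'(U')<2^{|U|}+|U'|-|U|\le 2^{|U'|}. \qedhere
\]
\end{proof}

For $K\in\NN^S$, let $w(K)$ be the least cost of a run from $K$ to $\NN^Z$. By splitting runs we see that $w$ is additive, so it extends to a linear map on $\QQ^S$. For $K\in\NN^S$ we have $w(K)=0$ precisely when $K\in\NN^Z$.

A run $K\run K'$ with $K,K'\in\NN^S$ costs at least $w(K)-w(K')$. We write $K\leadsto K'$ if there is a run with exactly this cost. This relation is reflexive and transitive, and is preserved by adding an element of $\NN^S$ to both sides.

\begin{lem}\label{lem.stay}
If $P\in\mathcal O$, $P\run P'$ and $P'+K\in\mathcal O$, then $K\in\NN^S$ and $P'\in\mathcal O$.
\end{lem}

\begin{proof}
Choose $Q\in\mathcal O$ with $Q(U)$ maximal, and let $P+A\sim Q+B$ with $A,B\in\NN^S$. There is a run $Q+B\run Q'\sim P'+A$, and $Q'(U)\ge Q(U)$ because $U$ is a trap. Now $Q'+K\sim P'+K+A$ lies in $\mathcal O$, so $K(U)=0$ by maximality. Hence $P'\approx_S P'+K$.
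\end{proof}

\begin{lem}\label{lem.vanish}
The map $w$ vanishes on $\Lambda_S(N)$.
\end{lem}

\begin{proof}
Let $N+A\sim N+B$ with $A,B\in\NN^S$, and let $j\in\NN$. There is a run $N+jA\run N+C$ of cost $jw(A)$ with $C\in\NN^Z$. By~(\ref{eqn:power}), it is matched by a run from $N+jB$. Splitting that run gives $N\run P$ and $jB\run K$ with $P+K\sim N+C$, where the second run costs at most $jw(A)$.

By Lemma~\ref{lem.stay} we have $K\in\NN^S$. Since $P+K\approx_Z N$, the process $K$ contains each variable of $S\setminus Z$ at most once. So
\[
jw(B)\le jw(A)+w(K)\le jw(A)+\sum_{X\in S}w(X).
\]
As $j$ is arbitrary, $w(B)\le w(A)$. The reverse inequality follows by symmetry.
\end{proof}

We may therefore define $f:=w\circ\gamma$ on $\mathcal O$, where $\gamma$ is a coordinate map. The function $f$ is invariant under $\approx_Z$, and $f(P+A)=f(P)+w(A)$ for $A\in\NN^S$. It attains a minimum: deleting the variables of $S$ from $P\in\mathcal O$ does not increase $f$, and leaves one of finitely many elements of $\mathcal O$. Fix $O\in\mathcal O$ with $f(O)$ minimal.

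\begin{lem}\label{lem.transfer}
Let $P\in\mathcal O$ and $K,L\in\NN^S$. If $P+K\approx_Z O+L$ and $K\leadsto K'$, then $L\leadsto L'$ for some $L'$ with $P+K'\approx_Z O+L'$.
\end{lem}

\begin{proof}
Let $P+K+A\sim O+L+B$ with $A,B\in\NN^Z$. Match the run to $P+K'+A$ of cost $w(K)-w(K')$, and split the matching run. This gives runs $O+B\run O'$ and $L\run L'$, of costs $c_1$ and $c_2$, with
\[
O'+L'\sim P+K'+A \quad\text{and}\quad c_1+c_2=w(K)-w(K') .
\]
By Lemma~\ref{lem.stay}, $L'\in\NN^S$ and $O'\in\mathcal O$. Applying $f$, we find
\[
f(O')+w(L')=f(P)+w(K')=f(O)+w(L)-c_1-c_2 .
\]
Since $f(O')\ge f(O)$ and $w(L')\ge w(L)-c_2$, we must have $c_1=0$ and $c_2=w(L)-w(L')$. So $O'=O+B$ and $L\leadsto L'$.
\end{proof}

Let $\mathcal M$ be the quotient of $\NN^S$ by the congruence that identifies $K$ and $L$ when $O+K\approx_Z O+L$. We write $[K]$ for the class of $K$. The map $w$ is constant on classes, because $f$ is invariant under $\approx_Z$.

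\begin{lem}\label{lem.free}
The monoid $\mathcal M$ is free commutative.
\end{lem}

\begin{proof}
Put $x\preceq[K]$ if $K\leadsto K'$ for some $K'$ in the class $x$. By Lemma~\ref{lem.transfer} with $P=O$, this does not depend on the representative $K$, and so it is reflexive and transitive. A run of cost $0$ is empty, so $x\preceq y$ and $x\ne y$ imply $w(x)<w(y)$. Hence $\preceq$ is a well-founded partial order. A cheapest run from $K$ to $\NN^Z$ shows that $[0]\preceq[K]$.

We check the three conditions of Theorem~\ref{thm.LvO}. If $x\prec y$, then $x+z\preceq y+z$, and the two sides differ under $w$. If $K+L\leadsto C$, split a run of cost $w(K+L)-w(C)$ into $K\run K'$ and $L\run L'$ with $C=K'+L'$. Each part costs at least its decrease in $w$, so $K\leadsto K'$ and $L\leadsto L'$. Finally, if $jx\preceq y$ for all $j$, then $w(x)=0$, and so $x=[0]$.
\end{proof}

\begin{prop}[Restatement of Proposition~\ref{prop.key}]
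For $N$, $S$ and $Z$ as above, $M\equiv_S N$ implies $M\approx_Z N$.
\end{prop}

\begin{proof}
Every $P\in\mathcal O$ satisfies $P+K\sim O+L$ for some $K,L\in\NN^S$. Applying Lemma~\ref{lem.transfer} to a cheapest run from $K$ to $\NN^Z$, we obtain $K_P\in\NN^S$ with $P\approx_Z O+K_P$.

Now let $M+A\sim N+B$, with $A,B\in\NN^S$ and $A-B\in\Lambda_S(M)$. Then
\begin{equation}\label{eqn:cancel}
[K_M]+[A]=[K_N]+[B] .
\end{equation}
By Lemma~\ref{lem.coord}, some positive multiple $j(A-B)$ lies in the group $I_S(O)$. So $jA+D=jB+C$ for some $C,D\in\NN^S$ with $O+C\sim O+D$, and thus $[C]=[D]$. As $\mathcal M$ is free commutative, it follows that $j[A]=j[B]$, and then that $[A]=[B]$. Cancelling in~(\ref{eqn:cancel}) gives $[K_M]=[K_N]$, and hence $M\approx_Z N$.
\end{proof}

\end{document}
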